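\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\II}{\mathbb I}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\YY}{\mathbb Y}
\newcommand{\EE}{\mathbb E}
\newcommand{\SSS}{\mathbb S}
\newcommand{\vu}{\mathbf u}
\newcommand{\vw}{\mathbf w}
\newcommand{\ff}{\mathbf f}
\newcommand{\vr}{\varrho}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\mathfrak z}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\cH}{\mathcal H}
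\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\wt}{\widetilde}
\newcommand{\Sp}{\mathrm{Sym}_+}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A compressible Oldroyd-B model in three dimensions]{Large-data finite-energy global solutions to a compressible Oldroyd-B model in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barrett, Lu and S\"uli constructed global weak solutions to a compressible Oldroyd-B model with stress diffusion in two space dimensions. In three dimensions we construct global generalized solutions for $\gamma>3/2$ and all data of finite energy. The equations for the density, the momentum and the polymer number density hold in the sense of distributions, and the stress equation holds as a matrix inequality for $(\II+\TT)^{-1}$. These solutions obey weak--strong uniqueness. We also show that the two-dimensional theorem does not extend as it stands. For generic finite-energy velocity and stress data there is no weak solution with integrable nonlinear terms, and for $\gamma>3$ there are data satisfying the original hypotheses that admit no solution in the original class.
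\end{abstract}

\maketitle

\section{Introduction}

In a dilute polymeric fluid the polymer molecules are stretched by the flow of the solvent and exert an elastic stress on it in return. If the molecules are modelled as Hookean dumbbells, the second moment of their distribution satisfies a closed equation of Oldroyd-B type. Barrett, Lu \& S\"uli \cite{BLS} carried out this closure for a barotropic compressible solvent. They proved that the resulting system has global finite-energy weak solutions for large data in two space dimensions, and left the three-dimensional problem open. That problem is the subject of this paper.

Let $\Om\subset\R^d$, $d\in\{2,3\}$, be a bounded $C^{2,\beta}$ domain, $0<\beta<1$, and write $Q_t:=(0,t)\times\Om$. The model reads
\begin{align}
\pa_t\vr+\Div(\vr\vu)&=0,\label{e1}\\
\pa_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr)-\Div\SSS(\nabla\vu)&=\Div\big(\TT-q(\eta)\II\big)+\vr\ff,\label{e2}\\
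\pa_t\eta+\Div(\eta\vu)&=\e\Delta\eta,\label{e3}\\
\pa_t\TT+\Div(\vu\TT)-\big(\nabla\vu\,\TT+\TT\,\nabla^{\rm T}\vu\big)&=\e\Delta\TT+c_1\eta\II-c_2\TT\label{e4}
\end{align}
in $Q_T$, with the boundary conditions
\begin{equation}\label{bc}
\vu=\mathbf 0,\qquad \pa_{\bf n}\eta=0,\qquad \pa_{\bf n}\TT=0\qquad\text{on }(0,T)\times\pa\Om .
\end{equation}
Here $\vr$ is the density, $\vu$ the velocity, $\eta$ the polymer number density and $\TT$ the extra stress, which takes values in the cone $\Sp$ of symmetric positive semidefinite matrices. Further, $(\nabla\vu)_{ij}=\pa_ju_i$ and
\[
p(\vr)=a\vr^\gamma,\qquad q(\eta)=kL\eta+\de\eta^2,\qquad
\SSS(\nabla\vu)=\mu^S\Big(\frac{\nabla\vu+\nabla^{\rm T}\vu}2-\frac{\Div\vu}d\,\II\Big)+\mu^B(\Div\vu)\II .
\]
As in \cite{BLS}, we assume that $\gamma>d/2$, that $a,k,\e,\mu^S,c_1,c_2>0$, that $\mu^B,L,\de\ge0$ with $L+\de>0$, and that $\ff\in L^\infty(Q_T)$. In the notation of that paper $c_1=kA_0/(2\lambda)$ and $c_2=A_0/(2\lambda)$.

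The energy bounds $\TT$ in $L^\infty(0,T;L^1)$ and $\nabla\vu$ in $L^2(Q_T)$. This is not enough to pass to the limit in \eqref{e2}, nor to define the stretching term
\[
\GG(\vu,\TT):=\nabla\vu\,\TT+\TT\,\nabla^{\rm T}\vu .
\]
For $d=2$ an $L^2$ estimate on $\TT$ removes both difficulties. For $d=3$ we show that the first can be removed and the second cannot.

A bound on $\TT$ in $L^{4/3}(Q_T)$ leads to global solutions, for all finite-energy data, in which \eqref{e1}--\eqref{e3} hold with no defect term (Theorem \ref{thm1}). Equation \eqref{e4} is written for the bounded unknown $(\II+\TT)^{-1}$ and holds as a matrix inequality. Together with the energy inequality, this suffices for weak--strong uniqueness (Theorem \ref{thm2}). For $d=2$ the construction recovers the existence theorems of \cite{BLS} and extends them to merely integrable initial stresses. Theorem \ref{thm3} shows that some relaxation of \eqref{e4} is necessary when $d=3$. For generic data the stretching term of every solution fails to be integrable, and the $L^2$ bound on $\TT$ is lost at once even if it holds initially. We do not prove that our matrix inequality is an equality; Remark \ref{open} lists what remains open.

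Section \ref{s2} contains the \textit{a priori} bounds and Section \ref{s3} the definitions and main results. After some preliminaries in Section \ref{s4}, the three theorems are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}.

For the incompressible diffusive Oldroyd-B model in two dimensions, global weak and strong solutions were obtained by Barrett \& Boyaval \cite{BB} and Constantin \& Kliegl \cite{CK}. In three dimensions, Bathory, Bul\'\i\v cek \& M\'alek \cite{BBM} treated models whose free energy contains a quadratic term. Barrett \& S\"uli \cite{BS18} and D\k{e}biec \& S\"uli \cite{DS} constructed solutions of the incompressible Hookean dumbbell model with a defect measure in the momentum equation, and energy-variational solutions of viscoelastic models were studied in \cite{ALR}. For \eqref{e1}--\eqref{e4}, Lu \& Zhang \cite{LZ} proved weak--strong uniqueness when $d=2$. The closest three-dimensional result known to us is that of Lu \& Pokorn\'y \cite{LP}. They replace $\SSS$ by a power-law stress with exponent at least $5/2$ that also keeps $\Div\vu$ bounded, and this restores the $L^2$ estimate. Ill-posedness of an incompressible Oldroyd-B model in critical Besov spaces is shown in \cite{LYZ}.

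Several of our tools are borrowed. The estimate of $\TT$ is of the type introduced by Boccardo \& Gallou\"et \cite{BG}. Pairing a one-sided renormalized equation with a global balance follows Feireisl's treatment of the temperature \cite{F}; see also Winkler \cite{W}. The compactness of the density is due to Lions \cite{Li} and Feireisl, Novotn\'y \& Petzeltov\'a \cite{FNP}, and the fluid part of our relative energy is that of \cite{FJN,LZ}. For the Navier--Stokes equations alone, the threshold $\gamma>3/2$ has recently been lowered to $4/3$ on the torus \cite{HPZ} and to $9/8$ on $\R^3$ \cite{LiuZ}. We keep the range assumed in \cite{BLS}.

\section{A priori bounds}\label{s2}

We omit differentials from integrals and write $\|\cdot\|_s$ for the norm of $L^s$ in the space variable. Matrices carry the Frobenius product, and $\nabla\TT::\nabla\YY:=\sum_j\pa_j\TT:\pa_j\YY$.

\subsection{Initial data and the energy identity}
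Let $\Pi(\vr):=a\vr^\gamma/(\gamma-1)$ and $F(\eta):=kL(\eta\log\eta+1)+\de\eta^2$. We assume only that
\begin{equation}\label{data}
\vr_0,\eta_0\ge0,\qquad \vr_0|\vu_0|^2,\ \Pi(\vr_0),\ F(\eta_0)\in L^1(\Om),\qquad \TT_0\in L^1(\Om;\Sp).
\end{equation}
The energy and the dissipation are
\begin{align*}
\mathcal E&:=\int_\Om\tfrac12\vr|\vu|^2+\Pi(\vr)+F(\eta)+\tfrac12\tr\TT,\\
\mathcal D&:=\int_\Om\SSS(\nabla\vu):\nabla\vu+\e\big(4kL|\nabla\sqrt\eta|^2+2\de|\nabla\eta|^2\big)+\tfrac{c_2}2\tr\TT .
\end{align*}
For a smooth solution, multiply \eqref{e1} by $\Pi'(\vr)-\frac12|\vu|^2$, \eqref{e2} by $\vu$ and \eqref{e3} by $F'(\eta)$, and add half the trace of \eqref{e4}. Since $\eta F'-F=q-kL$, this gives, as in \cite{BLS},
\begin{equation}\label{enid}
\mathcal E'+\mathcal D=\int_\Om\vr\ff\cdot\vu+\tfrac d2c_1\eta .
\end{equation}
With $\nu:=\mu^S/2$ we have $\int_\Om\SSS(\nabla\vu):\nabla\vu\ge\nu\|\nabla\vu\|_2^2$ on $W^{1,2}_0$. As $\int_\Om\eta$ is conserved, Gronwall's inequality yields
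\begin{equation}\label{M}
\sup_{t}\int_\Om\big(\eta+F(\eta)+\tr\TT\big)+\int_{Q_T}\big(|\nabla\vu|^2+kL|\nabla\sqrt\eta|^2+\de|\nabla\eta|^2\big)\le M,
\end{equation}
with $M$ depending on the data only through a bound on the initial energy.

The remaining estimates use only \eqref{e3}, \eqref{e4} and \eqref{M}. Let
\[
\cX_T:=W^{1,6}(0,T;L^6(\Om))\cap L^6(0,T;W^{2,6}(\Om))\hookrightarrow C([0,T];C^1(\overline\Om)).
\]
We call $(\vu,\eta,\TT)$ a \emph{regular triple} if $\vu\in C([0,T];C^1(\overline\Om))$ and $\eta,\TT\in\cX_T$ satisfy \eqref{e3}--\eqref{bc}, $\eta>0$ on $\overline{Q_T}$, $\TT$ is symmetric, and $\TT(0)\ge0$.

\begin{lemma}\label{pos}
Every regular triple satisfies $\TT\ge0$.
\end{lemma}

\begin{proof}
Write $\TT=\TT_+-\TT_-$, using the spectral decomposition. The function $\frac12|\TT_-|^2$ is half the squared distance to $\Sp$. It is convex and has the Lipschitz gradient $-\TT_-$, so $\nabla\TT::\nabla(-\TT_-)\ge0$. Test \eqref{e4} with $-\TT_-$ and use $\TT\TT_-=-\TT_-^2$ and $\eta\tr\TT_-\ge0$. This gives $\frac{\rm d}{{\rm d}t}\|\TT_-\|_2^2\le C\|\nabla\vu\|_\infty\|\TT_-\|_2^2$, so $\TT_-=0$.
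\end{proof}

\subsection{Higher integrability of the stress}

\begin{lemma}\label{43}
Every regular triple that satisfies \eqref{M} obeys
\begin{equation}\label{b43}
\|\TT\|_{L^{4/3}(Q_T)}+\|\nabla(1+\tr\TT)^{1/3}\|_{L^2(Q_T)}+\|q(\eta)\|_{L^{5/3}(Q_T)}\le C(M).
\end{equation}
\end{lemma}

\begin{proof}
Set $\vartheta:=1+\tr\TT$. By Lemma \ref{pos}, $|\TT|\le\vartheta$, and therefore
\[
\pa_t\vartheta+\Div(\vartheta\vu)-\e\Delta\vartheta\ge-C(1+|\nabla\vu|)\vartheta .
\]
Multiply by $\vartheta^{-1/3}$ and note that $\int_\Om\vartheta^{-1/3}\Div(\vartheta\vu)=-\frac12\int_\Om\vartheta^{2/3}\Div\vu$. With $J:=\int_{Q_T}\vartheta^{4/3}$ we find
\[
3\e\int_{Q_T}|\nabla\vartheta^{1/3}|^2\le\frac32\int_\Om\vartheta^{2/3}(T)+C\int_{Q_T}(1+|\nabla\vu|)\vartheta^{2/3}\le C(M)(1+J^{1/2}).
\]
On the other hand, H\"older's and Sobolev's inequalities give
\[
J\le\int_0^T\|\vartheta\|_1^{2/3}\|\vartheta^{1/3}\|_6^2\le C(M)\Big(1+\int_{Q_T}|\nabla\vartheta^{1/3}|^2\Big).
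\]
Hence $J\le C(M)$, and the gradient bound follows. Finally, $kL\eta$ and $\de\eta^2$ are squares of functions bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})\subset L^{10/3}(Q_T)$.
\end{proof}

\subsection{An equation for the resolvent}
We set
\[
\PP:=\II+\TT,\qquad \ZZ:=\PP^{-1},\qquad \cL_\vu\TT:=\GG(\vu,\TT)-(\Div\vu+c_2)\TT,\qquad \FF:=\cL_\vu\TT+c_1\eta\II .
\]
Then \eqref{e4} reads $\pa_t\PP+\vu\cdot\nabla\PP-\e\Delta\PP=\FF$. Since $\pa\ZZ=-\ZZ(\pa\PP)\ZZ$, for a regular triple it is equivalent to
\begin{equation}\label{Zeq}
\pa_t\ZZ+\vu\cdot\nabla\ZZ-\e\Delta\ZZ+2\e\sum_j\pa_j\ZZ\,\PP\,\pa_j\ZZ+\ZZ\FF\ZZ=0 .
\end{equation}
Here $0<\ZZ\le\II$. Because $\TT\ZZ=\II-\ZZ$, the last term has bounded coefficients:
\begin{equation}\label{ZFZ}
\ZZ\FF\ZZ=\ZZ\nabla\vu(\II-\ZZ)+(\II-\ZZ)\nabla^{\rm T}\vu\,\ZZ-(\Div\vu+c_2)(\ZZ-\ZZ^2)+c_1\eta\ZZ^2 .
\end{equation}
Integrating the trace of \eqref{Zeq} over $Q_T$, we deduce from \eqref{M} that
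\begin{equation}\label{Zb}
\int_{Q_T}|\nabla\ZZ|^2\le\sum_j\int_{Q_T}|\PP^{1/2}\pa_j\ZZ|^2\le C(M).
\end{equation}

\subsection{A further bound in two space dimensions}\label{2d}
Let $d=2$. Ladyzhenskaya's inequality and \eqref{M} bound $\eta$ in $L^2(Q_T)$. Testing \eqref{e4} with $\TT$ gives the estimate of \cite[Section 3.3]{BLS},
\[
\frac{\rm d}{{\rm d}t}\|\TT\|_2^2+\e\|\nabla\TT\|_2^2\le C(1+\|\nabla\vu\|_2^2)\|\TT\|_2^2+C\|\eta\|_2^2 .
\]
By \eqref{b43} and the embedding $W^{1,2}\subset L^6$, we have $\int_0^T\|\TT\|_2^{2/3}\le C(M)$. So each interval $(0,t_0)$ contains a time at which $\|\TT\|_2\le C(M,t_0)$, and Gronwall's inequality yields
\begin{equation}\label{b2d}
\|\TT\|_{L^\infty(t_0,T;L^2)}+\|\TT\|_{L^2(t_0,T;W^{1,2})}\le C(M,t_0).
\end{equation}
If $\TT(0)$ is bounded in $L^2$, we can take $t_0=0$.

\section{Generalized solutions and main results}\label{s3}

\begin{definition}\label{gen}
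A \emph{finite-energy generalized solution} of \eqref{e1}--\eqref{bc} on $(0,T)$, with data \eqref{data}, is a quadruple $(\vr,\vu,\eta,\TT)$ with the following properties.
\begin{itemize}
\item[(i)] $\vr,\eta\ge0$, $\TT\in\Sp$ a.e., $\mathcal E\in L^\infty(0,T)$, and
\begin{gather*}
\vr\in C_w([0,T];L^\gamma),\qquad \vr\vu\in C_w([0,T];L^{\frac{2\gamma}{\gamma+1}}),\qquad \eta\in C_w([0,T];L^1),\\
\vu\in L^2(0,T;W^{1,2}_0),\qquad kL\sqrt\eta,\ \de\eta,\ \ZZ\in L^2(0,T;W^{1,2}),\qquad \PP^{1/2}\pa_j\ZZ\in L^2(Q_T).
\end{gather*}
\item[(ii)] The initial values of $\vr,\vr\vu,\eta$ are $\vr_0,\vr_0\vu_0,\eta_0$. With $\KK:=\TT-q(\eta)\II$, for all $t\in(0,T]$, $\phi\in C^1(\overline{Q_T})$ and $\varphi\in C^1_c([0,T]\times\Om;\R^d)$,
\begin{align}
\Big[\int_\Om\vr\phi\Big]_0^t&=\int_{Q_t}\vr\,\pa_t\phi+\vr\vu\cdot\nabla\phi,\label{w1}\\
\Big[\int_\Om\vr\vu\cdot\varphi\Big]_0^t&=\int_{Q_t}\vr\vu\cdot\pa_t\varphi+\big(\vr\vu\otimes\vu+p(\vr)\II-\SSS(\nabla\vu)-\KK\big):\nabla\varphi+\vr\ff\cdot\varphi,\label{w2}\\
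\Big[\int_\Om\eta\phi\Big]_0^t&=\int_{Q_t}\eta\,\pa_t\phi+(\eta\vu-\e\nabla\eta)\cdot\nabla\phi .\label{w3}
\end{align}
Moreover, $\pa_tb(\vr)+\Div(b(\vr)\vu)+(\vr b'(\vr)-b(\vr))\Div\vu=0$ in $\mathcal D'(Q_T)$ for every $b\in C^1[0,\infty)$ that is constant for large arguments.
\item[(iii)] With $\ZZ(0):=(\II+\TT_0)^{-1}$, for a.e.\ $t$ and all $\YY\in C^1(\overline{Q_T};\Sp)$,
\begin{equation}\label{w4}
\Big[\int_\Om\ZZ:\YY\Big]_0^t\le\int_{Q_t}\ZZ:\pa_t\YY-\e\nabla\ZZ::\nabla\YY-\Big(\vu\cdot\nabla\ZZ+2\e\sum_j\pa_j\ZZ\,\PP\,\pa_j\ZZ+\ZZ\FF\ZZ\Big):\YY .
\end{equation}
\item[(iv)] With $\mathcal E_0$ the energy of the data, for a.e.\ $t$,
\begin{equation}\label{en}
\mathcal E(t)+\int_0^t\mathcal D\le\mathcal E_0+\int_{Q_t}\vr\ff\cdot\vu+\tfrac d2c_1\eta .
\end{equation}
\end{itemize}
\end{definition}

For smooth functions, \eqref{w4} says that \eqref{e4} holds with an additional positive semidefinite source. Half the trace of this source would appear on the right of \eqref{enid}, so \eqref{en} forces it to vanish. The datum $\TT_0$ is attained in the norm of $L^1$; see Remark \ref{init}.

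\begin{definition}\label{weak}
A \emph{finite-energy weak solution} is defined in the same way, except that the conditions on $\ZZ$ are replaced by the following. We have $\TT\in L^1(0,T;W^{1,1})$, the products $\vu\cdot\nabla\TT$, $(\Div\vu)\TT$ and $\GG(\vu,\TT)$ belong to $L^1(Q_T)$, and, with $\TT(0):=\TT_0$, for a.e.\ $t$ and all $\YY\in C^1(\overline{Q_T};\R^{d\times d})$,
\begin{equation}\label{w5}
\Big[\int_\Om\TT:\YY\Big]_0^t=\int_{Q_t}\TT:\pa_t\YY-\e\nabla\TT::\nabla\YY+(\FF-\vu\cdot\nabla\TT):\YY .
\end{equation}
\end{definition}

The solutions of \cite[Definition 11.1 and Theorem 12.1]{BLS} have $\TT\in L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})$. They are therefore weak solutions in this sense.

\begin{proposition}\label{cons}
Every finite-energy weak solution is a finite-energy generalized solution.
\end{proposition}

\begin{theorem}[Existence]\label{thm1}
Let $d\in\{2,3\}$, $\gamma>d/2$ and $T>0$. For all data \eqref{data} there is a finite-energy generalized solution on $(0,T)$ that satisfies \eqref{b43}.

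If $d=2$, it also satisfies \eqref{b2d} for every $t_0>0$, and \eqref{w5} for all $\YY$ that vanish near $t=0$. If $d=2$ and $\TT_0\in L^2$, it is a weak solution and \eqref{b2d} holds with $t_0=0$.
\end{theorem}

By a \emph{strong solution} we mean a solution of \eqref{e1}--\eqref{bc}, in the a.e.\ sense, with $\wt\vr\in L^\infty(0,T;W^{1,6})\cap W^{1,\infty}(0,T;L^6)$ and $\wt\vu,\wt\eta,\wt\TT\in\cX_T$, such that $\inf\wt\vr>0$, $\inf\wt\eta>0$ and $\wt\TT\in\Sp$. For a scalar function $G$ we write $G(s|r):=G(s)-G(r)-G'(r)(s-r)$, and we define
\[
\Phi(\TT|\wt\TT):=\tr\big[(\TT-\wt\TT)\ZZ(\TT-\wt\TT)\big],\qquad
\cH:=\int_\Om\tfrac12\vr|\vu-\wt\vu|^2+\Pi(\vr|\wt\vr)+F(\eta|\wt\eta)+\tfrac12\Phi(\TT|\wt\TT).
\]

\begin{theorem}[Weak--strong stability]\label{thm2}
Let $d=3$ and $\gamma>3/2$. For any generalized solution and any strong solution on $(0,T)$,
\[
\operatorname*{ess\,sup}_{0<t<T}\cH(t)+\int_{Q_T}|\nabla(\vu-\wt\vu)|^2\le C\,\cH(0).
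\]
The constant depends only on the coefficients, $\Om$, $T$, $\ff$, the strong solution and an upper bound on $\mathcal E_0$. In particular, the two solutions coincide if their data do.
\end{theorem}

\begin{theorem}[Nonexistence]\label{thm3}
Let $d=3$, $\gamma>3/2$ and $\vr_0\equiv\eta_0\equiv1$. The force $\ff\in L^\infty$ is arbitrary and may be zero.
\begin{itemize}
\item[(a)] For a dense $G_\delta$ set of $(\vu_0,\TT_0)$ in $L^2(\Om;\R^3)\times L^1(\Om;\Sp)$, every generalized solution on any interval $(0,t)$ has $\GG(\vu,\TT)\notin L^1(Q_t)$. These data admit no finite-energy weak solution, even locally in time.
\item[(b)] Let $2\le r<3$. For a dense $G_\delta$ set of $(\vu_0,\TT_0)$ in $L^r(\Om;\R^3)\times L^2(\Om;\Sp)$, every generalized solution on any interval $(0,t)$ has $\TT\notin L^\infty(0,t;L^2(\Om))$.
\end{itemize}
\end{theorem}

In \cite{BLS} it is assumed that $\TT_0\in L^2$ and that $\vu_0\in L^r$ for some $r\ge2\gamma/(\gamma-1)$. When $\gamma>3$ the data in (b) can be chosen to satisfy these hypotheses. By Proposition \ref{cons}, Theorems 11.2 and 12.1 of \cite{BLS} therefore become false if $d=2$ is replaced by $d=3$.

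\begin{remark}\label{open}
Our results leave the following questions open for $d=3$. We do not know whether equality holds in \eqref{w4} for the solutions that we construct. Theorem \ref{thm3} concerns rough data, and it does not exclude weak solutions in the sense of Definition \ref{weak} when $\TT_0$ is square integrable or the data are smooth. For $3/2<\gamma\le3$ the velocities in (b) have finite energy, but are not shown to lie in $L^{2\gamma/(\gamma-1)}$.
\end{remark}

\section{Preliminaries}\label{s4}

\subsection{Maximal regularity}
Let $\mathcal A$ be either the Lam\'e operator $\Div\SSS(\nabla\,\cdot)$ with Dirichlet conditions or $\e\Delta$ with Neumann conditions. Then $\mathcal A-1$ generates a bounded analytic semigroup on $L^6(\Om)$ and has maximal $L^6$ regularity on $(0,\infty)$; see \cite{DHP,Da}. Consequently, if $\Lambda\ge2$, the solution of $\pa_tv+\Lambda v-\mathcal Av=g$, $v(0)=0$, satisfies
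\begin{equation}\label{mr}
\big\|\,|\pa_tv|+|\nabla^2v|+\Lambda^{1/2}|\nabla v|+\Lambda|v|\,\big\|_{L^6(Q_T)}\le C_0\|g\|_{L^6(Q_T)},
\end{equation}
with $C_0$ independent of $\Lambda$ and $T$. Indeed, Young's convolution inequality bounds $\Lambda v$; one then moves $(\Lambda-1)v$ to the right and interpolates. By scaling, \eqref{mr} holds with the same $C_0$ on $\ell^{-1}\Om$ for every $\ell\in(0,1]$.

\subsection{Compactness for the polymer equations}
We say that $(\vu_n,\eta_n,\TT_n)$ \emph{converges} if $\vu_n$ converges weakly in $L^2(0,T;W^{1,2}_0)$ and $(\eta_n,\TT_n)$ converges strongly in $L^1(Q_T)$. A sequence of regular triples is \emph{admissible} if it satisfies \eqref{M} and its initial values $(\eta_n(0),\TT_n(0))$ tend to $(\eta_0,\TT_0)$ in $L^1(\Om)$. Let $\mathcal K_M$ be the set of limits of convergent admissible sequences.

\begin{proposition}\label{comp}
Every admissible sequence, and every sequence in $\mathcal K_M$, has a subsequence that converges to an element of $\mathcal K_M$. Along it,
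\begin{equation}\label{K}
\KK_n\ \text{is bounded in }L^{4/3}(Q_T),\qquad \KK_n\to\KK\ \text{in }L^s(Q_T)\ \text{for all }s<4/3 .
\end{equation}
Every element of $\mathcal K_M$ has the regularity required of $\eta$ and $\TT$ in Definition \ref{gen}, and satisfies \eqref{w3}, \eqref{w4} and \eqref{b43}.
\end{proposition}

\begin{proof}
Take an admissible sequence; we do not relabel subsequences. Whether $L>0$ or $\de>0$, \eqref{M} bounds $\eta_n$ in $L^\infty(0,T;L^1)\cap L^1(0,T;L^3)\subset L^3(0,T;L^{9/7})$ and $\nabla\eta_n$ in $L^{5/4}(Q_T)$. Thus $\eta_n\vu_n$ is bounded in $L^1(Q_T)$, and $\pa_t\eta_n$ is bounded in $L^1(0,T;(W^{1,4})')$. By the Aubin--Lions--Simon theorem \cite[Corollary 4]{Si}, $\eta_n\to\eta$ in $L^1(Q_T)$, and by interpolation also in $L^2(0,T;L^{6/5})$. Since $\vu_n\rightharpoonup\vu$ in $L^2(0,T;L^6)$, we obtain \eqref{w3}. The bound on $F(\eta)$ makes the functions $\eta(t)$ uniformly integrable, so $\eta\in C_w([0,T];L^1)$.

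By \eqref{Zeq}--\eqref{Zb}, $\ZZ_n$ is bounded in $L^2(0,T;W^{1,2})$ and $\pa_t\ZZ_n$ in $L^1(0,T;(W^{1,4})')$. Hence $\ZZ_n\to\ZZ$ a.e. By Fatou's lemma $\liminf\tr\TT_n<\infty$ a.e., so $\ZZ$ is invertible and $\TT_n\to\TT:=\ZZ^{-1}-\II$ a.e. Lemma \ref{43} and Vitali's theorem now give \eqref{K} and the convergence of $\TT_n$ in $L^1(Q_T)$. The bounds pass to the limit by lower semicontinuity.

Each $\ZZ_n$ satisfies \eqref{w4} with equality. The term $\ZZ_n\FF_n\ZZ_n$ converges weakly by \eqref{ZFZ}, and $\vu_n\cdot\nabla\ZZ_n=\Div(\vu_n\ZZ_n)-\ZZ_n\Div\vu_n$ converges when tested with $\YY$. Since $\PP_n^{1/2}\to\PP^{1/2}$ in $L^2(Q_T)$, \eqref{Zb} implies that $\PP_n^{1/2}\pa_j\ZZ_n\rightharpoonup\PP^{1/2}\pa_j\ZZ$ in $L^2(Q_T)$. The integral of
\[
(\pa_j\ZZ_n\,\PP_n\,\pa_j\ZZ_n):\YY=|\PP_n^{1/2}\pa_j\ZZ_n\YY^{1/2}|^2
\]
is therefore lower semicontinuous, which proves \eqref{w4}.

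Our convergence is metrizable on bounded sets. The assertions about sequences in $\mathcal K_M$ thus follow by a diagonal argument and \eqref{b43}.
\end{proof}

\subsection{Proof of Proposition \ref{cons}}
Put $\mathbb H:=\FF-\vu\cdot\nabla\TT\in L^1(Q_T)$. Apply the Neumann heat semigroup to define $\TT_s:=e^{s\Delta}\TT$ and $\mathbb H_s:=e^{s\Delta}\mathbb H$. Then $\TT_s\in\Sp$, and \eqref{w5} shows that $\TT_s\in W^{1,1}(0,T;W^{2,6})$ solves $\pa_t\TT_s-\e\Delta\TT_s=\mathbb H_s$. Hence
\[
\pa_t\ZZ_s-\e\Delta\ZZ_s+2\e\sum_j\pa_j\ZZ_s\,\PP_s\,\pa_j\ZZ_s+\ZZ_s\mathbb H_s\ZZ_s=0 .
\]
The trace of this identity bounds $\PP_s^{1/2}\pa_j\ZZ_s$ in $L^2(Q_T)$, uniformly in $s$. As $s\to0$ we have $\TT_s\to\TT$ and $\mathbb H_s\to\mathbb H$ in $L^1(Q_T)$, and we pass to the limit as in the preceding proof. The chain rule in $W^{1,1}$ gives $\ZZ\mathbb H\ZZ=\ZZ\FF\ZZ+\vu\cdot\nabla\ZZ$, and \eqref{w4} follows. \qed

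\section{The approximating solutions and proof of Theorem \ref{thm1}}\label{s5}

\subsection{The approximate problem}
Fix a large $\Gamma>\max\{4,\gamma\}$. For $\delta,\sigma\in(0,1)$ we replace \eqref{e1} and \eqref{e2}, as in \cite{FNP}, by
\begin{gather}
\pa_t\vr+\Div(\vr\vu)=\sigma\Delta\vr,\qquad \pa_{\bf n}\vr=0,\label{a1}\\
\pa_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p_\delta(\vr)+\sigma\nabla\vu\nabla\vr-\Div\SSS(\nabla\vu)=\Div\KK+\vr\ff,\label{a2}
\end{gather}
where $p_\delta(\vr):=p(\vr)+\delta\vr^\Gamma$. Equations \eqref{e3} and \eqref{e4} are left unchanged.

Choose smooth $\vr_{0,\delta}>0$, constant near $\pa\Om$, and $\vu_{0,\delta}\in C_c^\infty(\Om)$ such that
\[
\vr_{0,\delta}\to\vr_0\ \text{in }L^\gamma,\qquad \delta\int_\Om\vr_{0,\delta}^\Gamma\to0,\qquad \sqrt{\vr_{0,\delta}}\,\vu_{0,\delta}\to\sqrt{\vr_0}\,\vu_0\ \text{in }L^2 .
\]
Choose also smooth $\eta_{0,n}>0$ and $\TT_{0,n}\in\Sp$, constant near $\pa\Om$, such that $\eta_{0,n}$, $F(\eta_{0,n})$ and $\TT_{0,n}$ converge in $L^1$ to $\eta_0$, $F(\eta_0)$ and $\TT_0$. If $\TT_0\in L^2$, we take $\TT_{0,n}$ bounded in $L^2$.

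\subsection{The Galerkin approximation}
Let $X_n\subset C^2(\overline\Om;\R^d)$ be spanned by the first $n$ eigenfunctions of the Dirichlet Laplacian. Given $\vu\in C([0,T];X_n)$, the linear equations \eqref{a1}, \eqref{e3} and \eqref{e4} have unique solutions in $\cX_T$. The maximum principle bounds $\vr$ and $\eta$ above and below by positive constants that depend only on their initial values and on $\int_0^T\|\Div\vu\|_\infty$. By uniqueness $\TT$ is symmetric, so $(\vu,\eta,\TT)$ is a regular triple. An $L^2$ estimate of differences shows that $\vu\mapsto\KK$ is Lipschitz from bounded sets of $C([0,T];X_n)$ to $C([0,T];L^2)$.

The contraction argument of \cite[Section 2]{FNP} therefore gives a local solution of \eqref{a2} projected onto $X_n$, starting from the $L^2$ projection of $\vu_{0,\delta}$. It satisfies \eqref{enid} with $\delta\int_\Om\vr^\Gamma/(\Gamma-1)$ added to $\mathcal E$ and $\sigma\int_\Om\vr^{-1}p_\delta'(\vr)|\nabla\vr|^2$ added to $\mathcal D$. All these terms are nonnegative, by Lemma \ref{pos}. The resulting bound on $\vu$ in $L^2(0,T;X_n)$ keeps $\vr$ away from zero. The kinetic energy then bounds $\vu$ in $L^\infty(0,T;X_n)$, so the solution is global. For small $\delta$ and large $n$, \eqref{M} holds with $M$ independent of $n$, $\sigma$ and $\delta$.

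\subsection{Passage to the limit}
We let $n\to\infty$, then $\sigma\to0$, and then $\delta\to0$. Write $j$ for the index of the current limit. By Proposition \ref{comp}, each limit triple lies in $\mathcal K_M$ and \eqref{K} holds at each stage. This settles \eqref{w3} and \eqref{w4}.

For $(\vr,\vu)$ we use the proof in \cite[Sections 2--4]{FNP}. See also \cite[Chapter 7]{NS}, which includes the force $\vr\ff$, and \cite{BLS} for $d=2$. Our system differs only by the term $\Div\KK_j$, which converges by \eqref{K}. Once the energy bounds are known, that proof uses the momentum equation in three further places. We check the new term in each of them.

\emph{Time regularity of the momentum.} For a fixed $\varphi\in C^1(\overline\Om;\R^d)$, the function $t\mapsto\int_\Om\KK_j:\nabla\varphi$ is bounded in $L^{4/3}(0,T)$. So the equicontinuity of $t\mapsto\int_\Om\vr_j\vu_j\cdot\varphi$ is retained. With it we retain the convergence of $\vr_j\vu_j$ in the weakly continuous functions, and hence that of $\vr_j\vu_j\otimes\vu_j$. Nothing more is needed for the limit $n\to\infty$.

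\emph{Integrability of the pressure.} Let $\mathcal B$ be the Bogovski\u{\i} operator, a right inverse of the divergence that maps mean-free functions in $L^s$ boundedly into $W^{1,s}_0$ for $1<s<\infty$. One tests with $\psi(t)\mathcal B[\vr_j^\theta-\langle\vr_j^\theta\rangle]$, where $\psi\in C_c^\infty(0,T)$, $0\le\psi\le1$, and $\langle\cdot\rangle$ is the mean over $\Om$. We take $\theta=1$ for the limit $\sigma\to0$, and $0<\theta<\min\{2\gamma/d-1,\gamma/4\}$ for the limit $\delta\to0$. The new term is at most
\[
C\|\KK_j\|_{L^{4/3}(Q_T)}\|\vr_j^\theta\|_{L^4(Q_T)} .
\]
This is bounded, since $\Gamma>4$ in the first case and $4\theta<\gamma$ in the second. Thus $p_\delta(\vr_j)\vr_j^\theta$ is bounded in $L^1(Q_T)$, as in \cite{FNP}.

\emph{The effective viscous flux.} Let $b_j:=\vr_j$ for the limit $\sigma\to0$, and let $b_j$ be a fixed bounded truncation of $\vr_j$ for the limit $\delta\to0$. Extend $b_j$ by zero. It is bounded in $L^\infty(0,T;L^\Gamma)$, and we denote its weak limit by $\overline b$. For $\phi\in C_c^\infty(\Om)$, one tests the $j$th equation with $\psi\phi\nabla\Delta^{-1}b_j$ and the limit equation with $\psi\phi\nabla\Delta^{-1}\overline b$. The new term is
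\[
\int_{Q_T}\psi\,\KK_j:\big(\nabla\Delta^{-1}b_j\otimes\nabla\phi+\phi\nabla^2\Delta^{-1}b_j\big).
\]
The bracket converges weakly in $L^\Gamma(Q_T)$, while $\KK_j$ converges strongly in the dual space because $\Gamma/(\Gamma-1)<4/3$. The term therefore tends to its counterpart in the limit equation. With $\mu:=\frac{d-1}d\mu^S+\mu^B$ and $\overline p$ the weak limit of the pressure, we obtain the usual identity
\[
\lim_j\int_{Q_T}\psi\phi\,\big(p_\delta(\vr_j)-\mu\Div\vu_j\big)b_j=\int_{Q_T}\psi\phi\,\big(\overline p-\mu\Div\vu\big)\overline b .
\]

The remaining steps of \cite{FNP} use only this identity, the bounds above and the continuity equation. They show that $\vr_j\to\vr$ in $L^1(Q_T)$ and that $\vr$ is a renormalized solution. After the last limit we obtain \eqref{w1} and \eqref{w2}.

\subsection{Completion of the proof}
At each stage, integrate the energy inequality against a nonnegative function of $t$. The left-hand side is lower semicontinuous, and the right-hand side converges. The initial energies tend to $\mathcal E_0$ in the iterated limit. This gives \eqref{en}.

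If $d=2$, the bound \eqref{b2d} holds uniformly at each stage. Hence $\TT_j$ is bounded in $L^4((t_0,T)\times\Om)$ and converges strongly in $L^2((t_0,T)\times\Om)$. The products $\vu_j\TT_j$ and $\nabla\vu_j\TT_j$ then converge weakly, which gives \eqref{w5} as stated. \qed

\section{The relative energy and proof of Theorem \ref{thm2}}\label{s6}

Let $\vw:=\vu-\wt\vu$. By \eqref{en} and Gronwall's inequality, $\cH$ is bounded in terms of the quantities listed in the theorem. The test functions used below are admissible by density. In the case of $\wt\vu$, which vanishes on $\pa\Om$, we use compactly supported approximations whose gradients are uniformly bounded and converge a.e.

\subsection{The fluid and the polymer number density}
Put $\wt D:=\pa_t+\wt\vu\cdot\nabla$ and $\mathbf g:=\wt\vr^{-1}\Div(\SSS(\nabla\wt\vu)+\wt\KK)\in L^6(Q_T)$. The strong solution satisfies
\[
\wt D\wt\vu+\nabla\Pi'(\wt\vr)=\mathbf g+\ff,\qquad
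\wt D\,\Pi'(\wt\vr)=-p'(\wt\vr)\Div\wt\vu,\qquad
\wt DF'(\wt\eta)=-q'(\wt\eta)\Div\wt\vu+\e F''(\wt\eta)\Delta\wt\eta .
\]
To \eqref{en} we add \eqref{w1} with $\phi=\frac12|\wt\vu|^2-\Pi'(\wt\vr)$, \eqref{w2} with $\varphi=-\wt\vu$, \eqref{w3} with $\phi=-F'(\wt\eta)$, and the integral of $\pa_t(p(\wt\vr)+q(\wt\eta))$. We write $\pa_t+\vu\cdot\nabla=\wt D+\vw\cdot\nabla$, insert the three identities, and use
\[
-\int_\Om\wt\vr\,\mathbf g\cdot\vw=\int_\Om(\SSS(\nabla\wt\vu)+\wt\KK):\nabla\vw .
\]
The result is
\begin{equation}\label{r1}
\Big[\int_\Om\tfrac12\vr|\vw|^2+\Pi(\vr|\wt\vr)+F(\eta|\wt\eta)+\tfrac12\tr\TT\Big]_0^t+\int_0^t\big(\nu\|\nabla\vw\|_2^2+\mathcal D_\eta\big)\le\int_{Q_t}\mathcal R_1+\tfrac12\mathcal R_2,
\end{equation}
where
\begin{align*}
\mathcal R_1&:=(\wt\vr-\vr)\mathbf g\cdot\vw-\vr(\vw\otimes\vw):\nabla\wt\vu-\big(p(\vr|\wt\vr)+q(\eta|\wt\eta)\big)\Div\wt\vu-(\eta-\wt\eta)\vw\cdot\nabla F'(\wt\eta),\\
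\mathcal R_2&:=2\TT:\nabla\wt\vu+2\wt\TT:\nabla\vw+3c_1\eta-c_2\tr\TT .
\end{align*}
The term $\mathcal D_\eta$ collects the diffusion of $\eta$. With $\xi:=\sqrt{\eta/\wt\eta}-1$, an integration by parts gives
\begin{align*}
\mathcal D_\eta&=\e\int_\Om F''(\eta)|\nabla\eta|^2+F''(\wt\eta)\big((\eta-\wt\eta)\Delta\wt\eta-\nabla\eta\cdot\nabla\wt\eta\big)\\
&=\e\int_\Om4kL\,\wt\eta\,|\nabla\xi|^2+2\de|\nabla(\eta-\wt\eta)|^2 .
\end{align*}

The two middle terms of $\mathcal R_1$ have integral at most $C\cH$. Next, $\Pi(\vr|\wt\vr)\ge c|\vr-\wt\vr|^2$ where $\vr\le2\sup\wt\vr$, and $\Pi(\vr|\wt\vr)\ge c|\vr-\wt\vr|^{3/2}$ elsewhere. Hence
\[
\|\vr-\wt\vr\|_{3/2}^2\le C(\cH+\cH^{4/3})\le C\cH .
\]
We also have $\xi^2\le CF(\eta|\wt\eta)$ and $\eta-\wt\eta=\wt\eta(\xi^2+2\xi)$. If $\de>0$, then $\|\eta-\wt\eta\|_{6/5}^2\le C\cH$. If $\de=0$, we use $\|\xi\|_{12/5}^4\le C\|\xi\|_2^3\|\xi\|_{W^{1,2}}$. In both cases $\|\eta-\wt\eta\|_{6/5}^2\le\kappa\mathcal D_\eta+C_\kappa\cH$ for every $\kappa>0$. Since $\|\vw\|_6\le C\|\nabla\vw\|_2$, we conclude that
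\begin{equation}\label{r2}
\int_\Om\mathcal R_1\le\tfrac\nu4\|\nabla\vw\|_2^2+\mathcal D_\eta+C(1+\|\mathbf g\|_6^2)\cH .
\end{equation}

\subsection{The stress}
Let $\wt\PP:=\II+\wt\TT$ and
\[
\EE:=(\TT-\wt\TT)\ZZ=\II-\wt\PP\ZZ,\qquad \mathbb C:=\ZZ\wt\PP^2\ZZ=(\II-\EE)^{\rm T}(\II-\EE).
\]
Expanding the definition of $\Phi$ gives
\begin{equation}\label{Phi}
\Phi(\TT|\wt\TT)=\tr\TT+\Psi,\qquad \Psi:=3-2\tr\wt\PP+\ZZ:\wt\PP^2 .
\end{equation}
We take $\YY=\wt\PP^2$ in \eqref{w4}, integrate the transport term by parts, and use
\[
(\pa_t+\vu\cdot\nabla)\wt\PP=\e\Delta\wt\PP+\wt\FF+\vw\cdot\nabla\wt\TT .
\]
After one more integration by parts, the terms containing $\e$ form a square:
\[
-2\e\sum_j\Big(\tr(\pa_j\wt\PP\,\ZZ\,\pa_j\wt\PP)+\pa_j\ZZ:\pa_j(\wt\PP^2)+(\pa_j\ZZ\,\PP\,\pa_j\ZZ):\wt\PP^2\Big)
=-2\e\sum_j\big|\ZZ^{1/2}\pa_j\wt\PP+\PP^{1/2}\pa_j\ZZ\,\wt\PP\big|^2 .
\]
We discard it. As $\int_\Om\Div\vu=0$, there remains
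\begin{equation}\label{r3}
\Big[\int_\Om\Psi\Big]_0^t\le\int_{Q_t}\mathcal R_3,\qquad
\mathcal R_3:=-2\EE:(\wt\FF+\vw\cdot\nabla\wt\TT)+\Psi\Div\vu-\mathbb C:\FF .
\end{equation}
Now substitute
\begin{gather*}
\cL_\vu\TT=\cL_{\wt\vu}\TT+\GG(\vw,\TT)-\TT\Div\vw,\qquad \II-\mathbb C=\EE+\EE^{\rm T}-\EE^{\rm T}\EE,\\
2\TT:\nabla\wt\vu-c_2\tr\TT=\tr\cL_{\wt\vu}\TT+\tr\TT\,\Div\wt\vu .
\end{gather*}
This gives the pointwise identity
\begin{align*}
\mathcal R_2+\mathcal R_3={}&\mathbb A:\nabla\vw-2\EE:(\vw\cdot\nabla\wt\TT)+2\EE:\cL_{\wt\vu}(\TT-\wt\TT)-\EE^{\rm T}\EE:\cL_{\wt\vu}\TT\\
&+\Phi\Div\wt\vu+2c_1(\eta-\wt\eta)\tr\EE-c_1\eta|\EE|^2,
\end{align*}
where $\mathbb A:=2\wt\TT-2\mathbb C\TT+(\Psi+\tr(\mathbb C\TT))\II$.

Since $\mathbb C\TT=\ZZ\wt\PP^2(\II-\ZZ)$, the matrix $\mathbb A$ is a polynomial in $\ZZ$ with bounded coefficients. It vanishes at $\ZZ=\wt\PP^{-1}$. Writing $m:=\min\{1,|\TT-\wt\TT|\}$, we therefore have
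\begin{equation}\label{Phib}
|\mathbb A|+|\EE|\le Cm,\qquad c\,m|\TT-\wt\TT|\le\frac{|\TT-\wt\TT|^2}{1+|\TT|}\le\Phi\le C|\TT-\wt\TT| .
\end{equation}
In particular $m^2(1+|\TT|)\le C\Phi$ and $|\eta-\wt\eta|\,m\le C(\xi^2+m^2)$. It follows that
\[
\int_\Om\mathcal R_2+\mathcal R_3\le\tfrac\nu2\|\nabla\vw\|_2^2+C\cH .
\]
We add half of \eqref{r3} to \eqref{r1} and use \eqref{r2} and \eqref{Phi}:
\[
\cH(t)+\frac\nu2\int_0^t\|\nabla\vw\|_2^2\le\cH(0)+C\int_0^t(1+\|\mathbf g\|_6^2)\cH .
\]
Gronwall's inequality completes the proof. \qed

\begin{remark}\label{init}
For $d\in\{2,3\}$, every generalized solution satisfies $\TT(t)\to\TT_0$ in $L^1(\Om)$ as $t\to0$ outside a null set. Indeed, the other parts of the energy are weakly lower semicontinuous, so \eqref{en} gives $\limsup\int_\Om\tr\TT(t)\le\int_\Om\tr\TT_0$. By \eqref{w4} and density, $\limsup\int_\Om\ZZ(t):\YY\le\int_\Om\ZZ(0):\YY$ for all bounded $\YY(x)\in\Sp$. Take $\wt\TT:=\TT_0\mathbf 1_{\{|\TT_0|\le N\}}$. Then \eqref{Phi}, with $d$ in place of $3$, yields
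\[
\limsup_{t\to0}\int_\Om\Phi(\TT(t)|\wt\TT)\le\int_{\{|\TT_0|>N\}}\tr\TT_0 .
\]
It remains to use $\|\TT-\wt\TT\|_1^2\le\|1+|\TT|\|_1\int_\Om\Phi$ and let $N\to\infty$.
\end{remark}

\section{Nonexistence of weak solutions: proof of Theorem \ref{thm3}}\label{s7}

We perturb smooth data by a shear wave of short wavelength $\ell$, confined to a ball of radius $h\gg\ell$. In three dimensions such a wave can produce a large strain while carrying little energy. Theorem \ref{thm2} then transfers its behaviour to all generalized solutions with nearby data.

\subsection{Modulated shear waves}
Assume that $0\in\Om$. Fix $\vu^b\in C_c^\infty(\Om;\R^3)$, $\TT^b\in C_c^\infty(\Om;\Sp)$, a number $K\ge1$, and $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Let $h=h(\ell)$ and $\alpha=\alpha(\ell)$ satisfy, as $\ell\to0$,
\begin{equation}\label{par}
h\to0,\qquad \theta:=\ell/h\to0,\qquad \alpha\ell^{1/2}\to\infty,\qquad A:=\alpha\ell^2\le K^2 .
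\end{equation}
We consider the data $\vr_0=\eta_0=1$ and
\begin{equation}\label{wave}
\vu_0=\vu^b+K\ell^{-1}\chi(x/h)\sin(x_2/\ell)\,e_1,\qquad \TT_0=\TT^b+\alpha\chi(x/h)\,e_2\otimes e_2 .
\end{equation}
For $n\in[0,1]$, let $(V_n,\Sigma_n)$ solve
\begin{equation}\label{ode}
V_n'=-\nu V_n-A\Sigma_n,\qquad \Sigma_n'=-\e\Sigma_n+nV_n,\qquad V_n(0)=Kn,\qquad \Sigma_n(0)=0 .
\end{equation}

\begin{lemma}\label{wkb}
For small $\ell$ the data \eqref{wave} give rise to a strong solution on $(0,\ell^2)$. As $\ell\to0$, uniformly for $|x|\le h/2$ and $0\le t\le\ell^2$,
\[
\alpha^{-1}\wt\TT_{12}=\Sigma_1(t/\ell^2)\cos(x_2/\ell)+o(1),\qquad
\alpha^{-1}\ell^2\,\GG(\wt\vu,\wt\TT)_{12}=V_1(t/\ell^2)\cos(x_2/\ell)+o(1).
\]
\end{lemma}

\begin{proof}
Constants may depend on $K$, $\vu^b$ and $\TT^b$, but not on $\ell$.

\emph{Step 1: rescaling.} Let $s=t/\ell^2$, $y=x/\ell$, $U=\ell\vu$ and $\Theta=\TT/\alpha$. On $(0,1)\times\ell^{-1}\Om$, equations \eqref{e1} and \eqref{e3} keep their form, while \eqref{e2} and \eqref{e4} become
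\begin{align*}
\vr(\pa_sU+U\cdot\nabla U)-\Div\SSS(\nabla U)&=A\Div\Theta-\ell^2\nabla\big(p(\vr)+q(\eta)\big)+\ell^3\vr\ff,\\
\pa_s\Theta+\Div(U\Theta)-\GG(U,\Theta)-\e\Delta\Theta&=\ell^2\big(\alpha^{-1}c_1\eta\II-c_2\Theta\big).
\end{align*}
Let $B_n(s,y_2)$ be the periodic solution of $\pa_sB_n-\e\pa_2^2B_n=2V_n\Sigma_n\cos^2y_2$, $B_n(0)=0$, and set
\[
U_n:=V_n\sin y_2\;e_1,\qquad
\Theta_n:=\begin{pmatrix}B_n&\Sigma_n\cos y_2&0\\ \Sigma_n\cos y_2&n&0\\0&0&0\end{pmatrix}.
\]
For constant $n$, the quadruple $(1,U_n,1,\Theta_n)$ solves the rescaled equations exactly once the terms with a factor $\ell^2$ or $\ell^3$ are omitted. It depends smoothly on $(n,A)$, and $U_0=0$, $\Theta_0=0$. We now take $n=\chi(\theta y)$ and define
\[
U^*:=U_{\chi(\theta y)}+\ell\vu^b(\ell y),\qquad \Theta^*:=\Theta_{\chi(\theta y)}+\alpha^{-1}\TT^b(\ell y).
\]
These functions have the prescribed initial values, vanish near the boundary, and are bounded together with their derivatives.

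Insert $(1,U^*,1,\Theta^*)$ into the rescaled system. Differentiating $\chi(\theta y)$ produces errors $O(\theta)$ on a set of measure $O(\theta^{-3})$. All other errors are $O(\ell+\alpha^{-1})$ on a set of measure $O(\ell^{-3})$. Since $\ell\le\theta$, at each time the residuals are bounded in $L^6$, and $\Div U^*$ is bounded in $W^{1,6}$, by $C\kappa$, where
\[
\kappa:=\theta^{1/2}+\alpha^{-1}\ell^{-1/2}\to0 .
\]

\emph{Step 2: the correction.} We seek $W=(U-U^*,\eta-1,\Theta-\Theta^*)$ with $W(0)=0$, symmetric third component, and the boundary conditions \eqref{bc}. For $\Lambda\ge2$, to be chosen, let
\[
\|W\|_\Lambda:=\big\|e^{-\Lambda s}\big(|\pa_sW|+|\nabla^2W|+\Lambda^{1/2}|\nabla W|+\Lambda|W|\big)\big\|_{L^6((0,1)\times\ell^{-1}\Om)} .
\]
The domains $\ell^{-1}\Om$ are uniformly $C^2$. Hence $\sup_s\|W\|_{W^{1,\infty}}\le C_\Lambda\|W\|_\Lambda$, and $W^{1,6}\subset L^\infty$, with constants independent of $\ell$. We work in balls so small that $\sup_s\|W\|_{W^{1,\infty}}\le\frac12$.

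Given such a $W$, let $\vr$ solve the continuity equation with velocity $U$ and initial value $1$. Since $\nabla U$ is bounded, $\vr$ lies between two positive constants. The $L^6$ estimates for the transport equations satisfied by $\vr-1$ and $\nabla\vr$ give
\[
\|\vr(s)-1\|_{W^{1,6}}\le C\int_0^s\|\Div U\|_{W^{1,6}}\le C\Big(\kappa+\int_0^s\|W\|_{W^{2,6}}\Big).
\]
Write the other three equations as $\pa_sW-\mathcal AW=\mathcal N(W)$, where $\mathcal A=(\Div\SSS(\nabla\,\cdot),\e\Delta,\e\Delta)$. Apart from $(\vr-1)\pa_s(U-U^*)$, every term of $\mathcal N$ involves at most first space derivatives of $W$ and $\vr$. Thus
\[
\|\mathcal N(W)\|_6\le C\Big(\kappa+\|W\|_{W^{1,6}}+\|\vr-1\|_{W^{1,6}}\big(1+\|\pa_sW\|_6\big)\Big).
\]
Let $\widehat W$ solve $\pa_s\widehat W-\mathcal A\widehat W=\mathcal N(W)$ with the same initial and boundary conditions. Apply \eqref{mr} to $e^{-\Lambda s}\widehat W$, and Young's inequality to the time integral above. We obtain
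\[
\|\widehat W\|_\Lambda\le C_1\kappa+C_1\Lambda^{-1/2}\|W\|_\Lambda+C_\Lambda\big(\kappa+\|W\|_\Lambda\big)\|W\|_\Lambda,
\]
with $C_1$ independent of $\Lambda$. Fix $\Lambda$ so that $C_1\Lambda^{-1/2}\le\frac14$. For small $\ell$ the map $W\mapsto\widehat W$ sends the ball $\|W\|_\Lambda\le4C_1\kappa$ into itself.

This ball is convex, and compact and metrizable in the weak topology. For fixed $\ell$, weak convergence of $W$ implies uniform convergence of $W$, $\nabla W$ and $\vr$, and weak convergence of $\nabla\vr$. The map is therefore weakly continuous, and the Schauder--Tikhonov theorem provides a fixed point. It has $\eta\ge\frac12$, and $\TT\ge0$ by Lemma \ref{pos}, so it is a strong solution.

Finally, $W\to0$ uniformly with its gradient. For $|y|\le1/(2\theta)$ we have $\chi(\theta y)=1$ and $\GG(U_1,\Theta_1)_{12}=V_1\cos y_2$, where the subscript $1$ refers to $n=1$. The two asymptotic formulae follow.
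\end{proof}

\subsection{Choice of the parameters}
In this subsection $c$ and $C$ are independent of $K$. We first take $K$ large and then $\ell$ small.

For (a), let $\alpha=K^2\ell^{-2}$ and define $h$ by $\alpha h^3=K^{-1/2}$. Then \eqref{par} holds with $A=K^2$, and
\[
\|\vu_0-\vu^b\|_2^2+\|\TT_0-\TT^b\|_1\le C\alpha h^3=CK^{-1/2}.
\]
The solution of \eqref{ode} is
\[
V_1(s)=Ke^{-(\nu+\e)s/2}\Big(\cos\omega s+\frac{\e-\nu}{2\omega}\sin\omega s\Big),\qquad \omega^2=K^2-\tfrac14(\nu-\e)^2 .
\]
So $\int_0^1|V_1|\ge cK$ for large $K$, and Lemma \ref{wkb} gives
\begin{equation}\label{infa}
\int_{Q_{\ell^2}}|\GG(\wt\vu,\wt\TT)|\ge c\,\alpha h^3K=cK^{1/2}.
\end{equation}

For (b), let $h=\ell^{(r+3)/6}$ and $\alpha=K^{-1/2}h^{-3/2}$. Since $2\le r<3$, \eqref{par} holds and $A\to0$. Moreover,
\[
\|\vu_0-\vu^b\|_r\le CK\ell^{(3-r)/(2r)}\to0,\qquad \|\TT_0-\TT^b\|_2\le CK^{-1/2}.
\]
As $A\to0$, $\Sigma_1(s)$ converges uniformly to $K\int_0^se^{-\e(s-s')-\nu s'}\,{\rm d}s'$, which is at least $cK$ on $[\frac12,1]$. Hence
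\begin{equation}\label{infb}
\|\wt\TT(t)\|_2\ge c\,\alpha h^{3/2}K=cK^{1/2}\qquad\text{for }\ell^2/2\le t\le\ell^2 .
\end{equation}

\subsection{Completion of the proof}
Let $\mathcal Y$ be the complete metric space of data in (a) or in (b). Let $J_t$ denote $\|\GG(\vu,\TT)\|_{L^1(Q_t)}$ in the first case and $\|\TT\|_{L^\infty(0,t;L^2)}$ in the second. For integers $N>1/T$, let $\mathcal O_N$ be the interior of the set of data for which every generalized solution on $(0,1/N)$ has $J_{1/N}>N$. We claim that $\mathcal O_N$ is dense.

The smooth pairs $(\vu^b,\TT^b)$ are dense in $\mathcal Y$. By \eqref{infa} or \eqref{infb}, arbitrarily close to each of them there is a datum \eqref{wave}, with $\ell^2<1/N$, whose strong solution has $J_{\ell^2}>N$. Suppose that this datum is not in $\mathcal O_N$. Then it is the limit in $\mathcal Y$ of data that admit generalized solutions with $J_{1/N}\le N$.

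For these solutions the initial energies are bounded, and $\cH(0)\to0$ by \eqref{Phib}. Theorem \ref{thm2} and \eqref{Phib} imply that $\nabla\vu_j\to\nabla\wt\vu$ in $L^2(Q_{\ell^2})$ and $\TT_j\to\wt\TT$ in $L^1(Q_{\ell^2})$. Along a subsequence both converge a.e. Fatou's lemma then gives $J_{\ell^2}\le N$ for the strong solution, a contradiction. This proves the claim.

By Baire's theorem, $\bigcap_N\mathcal O_N$ is a dense $G_\delta$ set. For data in this set, any generalized solution on any interval $(0,t)$ has $J_t\ge J_{1/N}>N$ for all large $N$, so $J_t=\infty$. The last assertion of (a) follows from Proposition \ref{cons}. \qed

\end{document}
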